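\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\ee}{\epsilon}
\newcommand{\dd}{\delta}
\newcommand{\Na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\Rm}{\overline{Rm}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

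\title{The sharp threshold for convergence of Lagrangian mean curvature flow\\ in negative K\"ahler-Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Mean curvature flow in a K\"ahler-Einstein manifold preserves the Lagrangian condition \cite{Sm}, and so offers a way to produce minimal Lagrangian submanifolds. Singularities occur even in the Hamiltonian isotopy class of a minimal Lagrangian \cite{Ne}, so convergence requires some assumption on the initial data. One may assume symmetry, as in the recent work \cite{FKW}, or assume that the initial submanifold is nearly minimal. In this paper we determine how nearly minimal it has to be when the scalar curvature is negative.

\medskip

The basic result is due to H. Li \cite[Theorem 1.1]{Li}. In a negative K\"ahler-Einstein manifold of bounded geometry, the flow of a compact Lagrangian $L$ converges to a minimal Lagrangian if
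$$\vol(L)\leq V_0,\qquad |A|\leq \La_0,\qquad \int_L|H|^2\leq \ee_0,$$
where $\ee_0$ depends on $V_0$, $\La_0$ and the ambient geometry. Collins-Jacob-Lin \cite{CJL1,CJL2} made Li's results effective and extended them to totally real submanifolds. Their threshold depends polynomially on the volume, on the curvature bound and on a noncollapsing constant. Lee-Tsai \cite{LT1} proved that, in nonpositive scalar curvature, a given minimal Lagrangian attracts its $C^1$-small Hamiltonian perturbations. We show that $V_0$ can be removed from Li's theorem, that $\La_0$ cannot simply be dropped, and we find the optimal dependence of $\ee_0$ on $\La_0$.

\medskip

Throughout, $(M,\bar g,J,\bar\omega)$ is a complete K\"ahler-Einstein manifold of complex dimension $n$ with $\overline{Ric}=\ka\bar g$, and $F_0:L\to M$ is a smooth Lagrangian immersion of a closed connected manifold. We write $F_t$ for its mean curvature flow, and consider the bounds
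\begin{equation}\label{bounds}
|\Rm|\leq \La^2,\qquad \inj(M)\geq \La^{-1},\qquad |A|\leq \La\ \text{ on } F_0(L).
\end{equation}
Our first result is

\begin{theo}\label{main}
There is $c=c(n)>0$ with the following property. If $\ka<0$, (\ref{bounds}) holds, and
\begin{equation}\label{small}
\int_L|H|^2\leq c\,\ka^2\La^{-n-2},
\end{equation}
then the flow exists for all time and converges smoothly, at the rate $e^{\ka t}$, to a minimal Lagrangian immersion. Moreover $|A|\leq 3\La$ and $\dist(F_t,F_0)\leq C(n)\La^{-1}$ for all $t$.
\end{theo}

The right side of (\ref{small}) is much smaller than the quantity $\La^{2-n}$ suggested by scaling. Nevertheless it is optimal up to the constant, even in a fixed compact manifold and with bounded volume.

\begin{theo}\label{sharp}
For every $n\geq2$ there are a compact K\"ahler-Einstein manifold $M$ of complex dimension $n$ with $\ka=-1$ and a constant $C$ such that the following holds. For every sufficiently large $\La$ there is a closed connected embedded Lagrangian $L\subset M$ with
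$$\vol(L)\leq C,\qquad |A|\leq\La,\qquad \int_L|H|^2\leq C\La^{-n-2},\qquad |H|\leq C\La^{-1},$$
along whose mean curvature flow the second fundamental form is unbounded. In particular, this flow does not converge smoothly.
\end{theo}

Thus, for this $M$, the best constant in Li's theorem lies between $c\La_0^{-n-2}$ and $C\La_0^{-n-2}$ for all large $\La_0$ and $V_0$. Rescaling $M$ shows that (\ref{small}) is also optimal in $\ka$.

The examples are desingularizations of unions of flat tori in a product of hyperbolic surfaces. For $n\geq3$ we use the necks of Harvey-Lawson \cite{HL} and Lawlor \cite{La}, whose gluing theory in Calabi-Yau manifolds is developed in \cite{Jo}. The closest earlier example is that of Su-Tsai-Wood \cite{STW}, where such a neck joins two special Lagrangian tori in a flat torus and pinches in infinite time. Further neck pinches are constructed in \cite{LT2,SS,Sz}. All of these lie in Ricci-flat manifolds, where minimal Lagrangians need not be strictly stable and Li's Theorem 1.1 does not apply.

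\medskip

Although some control of the small scale geometry is necessary, it does not have to involve the second fundamental form. Let $\al=F^*(\iota_H\bar\omega)$ be the mean curvature form of an immersion $F$.

\begin{defi}\label{flat}
Suppose that $|\Rm|\leq r^{-2}$ and $\inj(M)\geq 2r$. We say that $F:L\to M$ is $\eta$-flat on the scale $r$ if every $x\in L$ has a neighborhood which $F$ maps diffeomorphically onto $\exp_{F(x)}(\operatorname{graph}u)$, for some map $u:B_r(0)\subset T_xL\to N_xL$ with $u(0)=0$ and $|Du|\leq\eta$. We also put
$$\|\al\|_{(r)}=\inf_{\varphi\in C^\infty(L)}\Big(\|\al-d\varphi\|_{L^2}+r^{-1}\|\varphi\|_{L^2}\Big)\leq\|H\|_{L^2}.$$
\end{defi}

\begin{theo}\label{rough}
There are $\eta,c>0$, depending only on $n$, with the following property. If $\ka<0$, $F_0$ is $\eta$-flat on the scale $r$, and
$$\|\al\|_{(r)}^2\leq c\,\ka^2r^{n+2},$$
then the flow exists for all time and converges smoothly, at the rate $e^{\ka t}$, to a minimal Lagrangian immersion $F_\infty$. The limit satisfies $|A|\leq C(n)r^{-1}$ and $\dist(F_\infty,F_0)\leq C(n)r$.
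\end{theo}

Under (\ref{bounds}) the immersion is $\eta$-flat on the scale $c(n)\La^{-1}$ (cf. \cite[Section 7]{CY}). Hence Theorem \ref{rough} extends the convergence statement of Theorem \ref{main}, and its threshold is optimal too. Its hypotheses only concern first derivatives of $F_0$. As a consequence, the Hamiltonian assumption in the theorem of Lee-Tsai is not needed when $\ka<0$.

\begin{cor}\label{C1}
Suppose that $\ka<0$, $\sup|\Rm|<\infty$ and $\inj(M)>0$, and let $F_*:L\to M$ be a minimal Lagrangian immersion. Then the flow of every Lagrangian immersion sufficiently $C^1$-close to $F_*$ converges smoothly to a reparametrization of $F_*$.
\end{cor}

When the volume is large, a pointwise bound on $H$ can be much less restrictive than (\ref{small}). The next result removes the volume and noncollapsing assumptions from \cite[Theorem 4.3]{Li}. It needs no bound on the injectivity radius.

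\begin{theo}\label{sup}
There is $c=c(n)>0$ such that if $\ka<0$, $|\Rm|\leq\La^2$, and $F_0$ satisfies $|A|\leq\La$ and $|H|\leq c\,\ka^2\La^{-3}$, then the flow exists for all time and converges exponentially fast to a minimal Lagrangian immersion.
\end{theo}

For nonnegative scalar curvature we obtain an explicit form of \cite[Theorem 1.2]{Li}, again without a volume bound. Here $\la_1$ is the first positive eigenvalue of the Laplacian on functions on $L$.

\begin{theo}\label{nonneg}
There is $c=c(n)>0$ such that if $\ka\geq0$, (\ref{bounds}) holds, $\al$ is exact, $\la_1>\ka$ and
$$\int_L|H|^2\leq c\,\frac{(\la_1-\ka)^4}{\la_1^2}\,\La^{-n-2},$$
then the flow exists for all time and converges exponentially fast to a minimal Lagrangian immersion.
\end{theo}

We do not claim that the thresholds in Theorems \ref{sup} and \ref{nonneg} are optimal, and we do not treat the case $\la_1=\ka$. Nor do we decide whether the singularity in Theorem \ref{sharp} forms in finite or infinite time.

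\medskip

The convergence proofs follow Li's scheme: the $L^2$ norm of $H$ decays while $A$ is bounded, and this decay keeps $A$ bounded. Li passes from $L^2$ to pointwise bounds by interpolation, which loses a power of $\|H\|_{L^2}$ and brings in the volume. We use instead the linear parabolic system satisfied by $\al$, which loses nothing. For Theorem \ref{rough} we add an energy estimate for the local Lagrangian angles that is insensitive to the initial curvature. For Theorem \ref{sharp} we do not follow the flow at all. We construct a Lipschitz calibration for the union of tori, and use it to show that there is no minimal submanifold to which the flow could converge.

\medskip

Section 2 fixes notation and recalls known facts, and Section 3 contains the estimates along the flow. The convergence theorems are proved in Sections 4, 5 and 6. Section 7, which is independent of Sections 3--6, contains the examples and the proof of Theorem \ref{sharp}.

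\section{Notations and preliminaries}

The letters $c,C$ denote positive constants depending only on $n$, and $C_k$ may also depend on $k$. We write $g=g(t)$ and $d\mu$ for the induced metric and measure, and $\|\cdot\|_p$ for the $L^p$ norm with respect to $g(t)$. Note that $|\al|=|H|\leq\sqrt n|A|$. Along the flow $\p_tF=H$ we have (see \cite{Sm} and \cite[Section 2]{Li})
\begin{gather}
\p_tg=-2\langle H,A\rangle,\qquad \p_t\,d\mu=-|H|^2d\mu,\label{metric}\\
d\al=0,\qquad \p_t\al=d(\dv\al)+\ka\al,\label{alpha}\\
\big|\p_t|A|\big|\leq C\big(|\Na^2H|+(|A|^2+|\Rm|)|H|\big).\label{A}
\end{gather}
Put $\beta=e^{-\ka t}\al$. By (\ref{alpha}), for any $t_0$,
\begin{equation}\label{potential}
\beta(t)=\beta(t_0)+d\phi(t),\qquad\text{where}\quad \phi(t)=\int_{t_0}^t\dv_{g(s)}\beta(s)\,ds.
\end{equation}
In particular, exactness of $\al$ is preserved.

Since $M$ is Einstein, a bound $|\Rm|\leq K^2$ implies $|\ka|\leq CK^2$ and $|\bar\Na^k\Rm|\leq C_kK^{k+2}$, by the derivative estimates of \cite{Sh}. The standard estimates for the flow therefore have dimensional constants.

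\begin{lem}[{\cite[Section 3.4]{Li}, \cite[Theorem 3.2]{CY}}]\label{standard}
Suppose that $|\Rm|\leq1$. The flow can be continued as long as $|A|$ is bounded. Moreover:
\begin{enumerate}
\item There is $\tau=\tau(n)\in(0,\frac12]$ such that if $|A|\leq1$ at time $0$, then the flow exists on $[0,2\tau]$ and satisfies $|A|\leq2$ and $\|H(t)\|_\infty\leq2\|H(0)\|_\infty$ there.
\item If $|A|\leq4$ on $[t-s,t]$, where $0<s\leq1$, then $|\Na^kA|\leq C_ks^{-k/2}$ at time $t$.
\end{enumerate}
\end{lem}

\begin{lem}\label{inj}
If $|\Rm|\leq1$, $\inj(M)\geq1$ and $|A|\leq4$, then $L$ has curvature bounded by $C$ and $\inj(L)\geq c$.
\end{lem}

\begin{proof}
The curvature bound is the Gauss equation. By Klingenberg's lemma it remains to exclude short closed geodesics of $L$. Such a geodesic is a closed curve in $M$ of curvature at most $4$. If its length is less than $\frac14$, then the squared ambient distance from one of its points is strictly convex along it, which is impossible.
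\end{proof}

\section{Estimates}

We write $e(t)=\|H(t)\|_2$.

\subsection{The mean curvature vector}

The first inequality is that of \cite[Lemma 3.1]{Li}.

\begin{lem}\label{energy}
We have
$$\frac d{dt}e^2\leq-2\big(-\ka-\|A\|_\infty\|H\|_\infty\big)e^2 .$$
If $\al$ is exact, the same holds with $\la_1(t)-\ka$ in place of $-\ka$.
\end{lem}

\begin{proof}
By (\ref{metric}) and (\ref{alpha}),
$$\frac d{dt}e^2=\int_L-2(\dv\al)^2+2\ka|\al|^2+2\langle H,A(\al^\sharp,\al^\sharp)\rangle-|H|^4 .$$
If $\al=d\theta$, then $\int(\Delta\theta)^2\geq\la_1\int|d\theta|^2$.
\end{proof}

\subsection{The first eigenvalue}

The following estimate is linear in $e$ and holds down to the initial time.

\begin{lem}\label{eigen}
Suppose that $|\Rm|\leq1$, $\inj(M)\geq1$, and $|A|\leq4$ on $[0,T)$. Then for $t<T$
$$\la_1(t)\leq C,\qquad \la_1(t)\geq\la_1(0)\exp\Big(-C\int_0^te(s)\,ds\Big).$$
\end{lem}

\begin{proof}
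By Lemma \ref{inj}, $L$ contains two disjoint, uniformly Euclidean balls of radius $c$. Hence $\la_1\leq C$. Let $f$ be a first eigenfunction at time $t$ with $\|f\|_2=1$. Using Bochner's formula, we have $\Delta|f|\geq-C|f|$ and $\Delta|\Na f|\geq-C|\Na f|$ weakly. The mean value inequality on balls of radius $c$ gives $\|f\|_\infty\leq C$ and $\|\Na f\|_\infty\leq C\la_1^{1/2}$.

Let $R(s)$ be the Rayleigh quotient, with respect to $g(s)$, of $f$ minus its $g(s)$-average. Then $R(s)\geq\la_1(s)$, with equality at $s=t$. The function $\la_1$ is locally Lipschitz, and where it is differentiable (\ref{metric}) gives
$$|\la_1'(t)|=|R'(t)|\leq C\int_L|H|\big(|\Na f|^2+\la_1f^2\big)\leq C\la_1(t)\,e(t).\qedhere$$
\end{proof}

\subsection{Zero order and higher order estimates}

\begin{lem}\label{linear}
Suppose that $|\Rm|\leq1$ and that $|A|\leq4$ on $[0,t]$, where $t\geq\tau$. Let $I=[t-\frac\tau2,t]$.
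\begin{enumerate}
\item $\|\Na^kH(t)\|_\infty\leq C_k\sup_{s\in I}\|H(s)\|_\infty$ for all $k\geq0$.
\item If $\inj(M)\geq1$, then $\|\Na^kH(t)\|_\infty\leq C_k\sup_{s\in I}e(s)$ for all $k\geq0$.
\item If $(\p_s-\Delta)\phi=f$ on $L\times I$, then $\|\Na\phi(t)\|_\infty\leq C\sup_{L\times I}(|\phi|+|f|)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $x\in L$ and pull everything back to a ball $B_c\subset T_xL$ by the exponential map of $g(t)$. This map is a local diffeomorphism, since the curvature is bounded. By Lemma \ref{standard}, all covariant derivatives of the curvature of $g(s)$ and of $\p_sg$ are bounded for $s\in I$. So on $B_c\times I$ the metrics $g(s)$ are uniformly equivalent to the Euclidean metric, and all spatial derivatives of $g_{ij}$ and $\p_sg_{ij}$ are bounded. Statement 3 is now the interior gradient estimate.

Since $\al$ is closed, (\ref{alpha}) reads $\p_s\al=-(dd^*+d^*d)\al+\ka\al$. This is a linear homogeneous system with principal part $g^{ij}\p_i\p_j$, whose coefficients have bounded spatial derivatives of all orders. Interior estimates bound $|\Na^k\al|(x,t)$ by $C_k\|\al\|_{L^2(B_c\times I)}$, which proves statement 1. If $\inj(M)\geq1$, then by Lemma \ref{inj} we may take $B_c$ to be embedded in $L$, and statement 2 follows.
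\end{proof}

\subsection{Flat initial data}

The smoothing of Lipschitz data goes back to Ecker-Huisken \cite{EH} and M.-T. Wang \cite{Wa}; see also \cite{CY}. We include a proof of the version we need, which is for immersions and allows any number of nearby sheets.

\begin{lem}\label{smoothing}
If $\eta\leq\eta_0(n)$ and $F_0$ is $\eta$-flat on the scale $\eta^{-1}$, then the flow exists on $[0,1]$ and $|A|^2\leq1/t$ there.
\end{lem}

\begin{proof}
Otherwise there are $\eta_k\to0$, flows $F^k$, and first times $t_k\leq1$ at which $t\max|A|^2=1$. Let the maximum be attained at $x_k$. Rescaling preserves the hypotheses, so we may assume that $t_k=1$. Since $|H|\leq\sqrt{n/t}$, each point moves a distance at most $2\sqrt n$ during $[0,1]$.

Use normal coordinates at $F^k_0(x_k)$ in which the tangent plane is a fixed plane $P\subset\RR^{2n}$. The ambient metrics converge locally smoothly to the Euclidean metric. Let $U_k\subset L$ be the closed disc around $x_k$ which at time $0$ is the graph over the ball of radius $1/(2\eta_k)$. Then $F^k_t(\p U_k)$ tends to infinity, uniformly in $t\in[0,1]$.

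Let $y\in\RR^{2n}$ have distance $R>0$ from $P$, and let $d_k$ be the ambient distance from $y$. On $U_k$ we have $d_k\geq R-o(1)$ at time $0$, and $(\p_t-\Delta)d_k^2\geq-3n$ wherever $d_k\leq 2R$. By the maximum principle, $d_k^2\geq R^2-3n-o(1)$ on $U_k$ at time $1$. Suppose that a limit point $z$ of the sets $F^k_1(U_k)$ has distance $h>0$ from $P$. Taking $y$ on the ray perpendicular to $P$ through $z$, we get $(R-h)^2\geq R^2-3n$ for all $R>h$, which is false. So all limit points lie in $P$.

Consider a unit speed $g(1)$-geodesic of length $1$ starting at $x_k$. It stays in $U_k$. By Lemma \ref{standard}, its image has bounded first three derivatives in our coordinates. Its $P^\perp$-component tends to zero uniformly, and hence so do the first two derivatives of this component. Thus the tangent plane at $(x_k,1)$ tends to $P$, and $A(x_k,1)\to0$. This contradicts $|A|(x_k,1)=1$.
\end{proof}

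The bound $|A|^2\leq1/t$ is not integrable, so Lemma \ref{energy} does not control $e$ on $[0,1]$. We work with the local Lagrangian angles instead.

\begin{lem}\label{angle}
If $\eta\leq\eta_1(n)$ and $F_0$ is $\eta$-flat on the scale $\eta^{-1}$, then
$$\int_0^1e(t)^2\,dt\leq C\|\al(0)\|_{(1)}^2 .$$
\end{lem}

\begin{proof}
Fix $\ee>\|\al(0)\|_{(1)}$, and choose $\varphi$ with $\|\al(0)-d\varphi\|_2+\|\varphi\|_2\leq\ee$. Put $R=1+2\sqrt n$. Let $\{x_j\}$ be a maximal $1$-separated set in $(L,g(0))$, and let $V_j\subset W_j\subset L$ be the discs around $x_j$ which at time $0$ are the graphs over $B_{3R}$ and $B_{20R}$. For small $\eta$ these discs are almost Euclidean. Hence the $V_j$ cover $L$, each $W_j$ meets at most $C$ others, and $V_k\subset W_j$ whenever $V_j\cap V_k\neq\emptyset$.

On $W_j$ write $\al(0)=d\theta_j$, where $\theta_j-\varphi$ has mean zero. By the Poincar\'e inequality,
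$$\sum_j\int_{W_j}\theta_j^2\,d\mu_0\leq C\ee^2 .$$
If $V_j$ meets $V_k$, then $\theta_j-\theta_k$ is a constant $c_{jk}$ on $V_k$, and so $\sum c_{jk}^2\leq C\ee^2$.

Let $\zeta\geq0$ be a cutoff function equal to $1$ on $[0,R]$ and to $0$ on $[2R,\infty)$. Define
$$\zeta_j(x,t)=\zeta\big(\dist(F_t(x),F_0(x_j))\big)\quad\text{for }x\in W_j,$$
and $\zeta_j=0$ elsewhere. By Lemma \ref{smoothing}, points move at most $2\sqrt n$. Therefore $\zeta_j(\cdot,t)$ is supported in $V_j$, and $\sum\zeta_j\geq1$. The partition of unity $\psi_j=\zeta_j/\sum_k\zeta_k$ satisfies
$$|d\psi_j|_{g(t)}\leq C,\qquad |\p_t\psi_j|\leq Ct^{-1/2}.$$

Let $\phi$ be given by (\ref{potential}) with $t_0=0$, and put $\vartheta=\phi+\sum\psi_j\theta_j$. Then
$$d\vartheta=\beta+\sigma,\qquad\p_t\vartheta=\dv\beta+h,\qquad\text{where}\quad\sigma=\sum\theta_j\,d\psi_j,\quad h=\sum\theta_j\,\p_t\psi_j .$$
On $V_k$ we may replace $\theta_j$ by $c_{jk}$ in $\sigma$ and $h$, because $\sum\psi_j=1$. The volume of $V_k$ decreases in time, so $\|\sigma\|_2\leq C\ee$ and $\|h\|_2\leq C\ee t^{-1/2}$. It follows that
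$$\frac d{dt}\|\vartheta\|_2^2\leq-2\int_L\langle\beta+\sigma,\beta\rangle+2\int_L\vartheta h\leq-\|\beta\|_2^2+t^{-1/2}\big(\|\vartheta\|_2^2+C\ee^2\big).$$
Since $\|\vartheta(0)\|_2\leq C\ee$ and $t^{-1/2}$ is integrable, Gronwall's inequality gives $\int_0^1\|\beta\|_2^2\,dt\leq C\ee^2$. Finally, $|\al|\leq C|\beta|$ on $[0,1]$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{nonneg}}

The hypotheses are scale invariant, so we assume that $\La=1$. Put $\ee=e(0)$, which we may assume to be positive. Put $\ga=-\ka$ in Theorem \ref{main} and $\ga=\la_1(0)-\ka$ in Theorem \ref{nonneg}. Then $0<\ga\leq C$, and for a constant $c_1(n)$ which we may choose as small as we like,
\begin{equation}\label{hyp}
\ee\leq c_1\ga,\qquad\text{and in Theorem \ref{nonneg} also}\qquad \ee\la_1(0)\leq c_1\ga^2 .
\end{equation}

By Lemmas \ref{standard} and \ref{energy} there is $C_0=C_0(n)$ such that $|A|\leq2$ and $e(t)\leq C_0\ee e^{-\ga t/2}$ on $[0,2\tau]$. Let $[0,T)$ be the largest interval on which the flow exists and satisfies
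\begin{equation}\label{boot}
|A|\leq4,\qquad e(t)\leq2C_0\ee e^{-\ga t/2}.
\end{equation}
By Lemma \ref{linear},
\begin{equation}\label{decay}
\|\Na^kH(t)\|_\infty\leq C_k\ee e^{-\ga t/2},\qquad t\in[\tau,T).
\end{equation}
Integrating (\ref{A}) from $\tau$ to $t$ gives, for small $c_1$,
$$|A|\leq2+C\ee/\ga\leq3 .$$
Also $\|A\|_\infty\|H\|_\infty\leq C\ee\leq\ga/4$ on $[\tau,T)$. In the case of Theorem \ref{nonneg}, Lemma \ref{eigen} and (\ref{hyp}) give
$$\la_1(t)\geq\la_1(0)(1-C\ee/\ga)\geq\la_1(0)-\ga/4 .$$
In both cases Lemma \ref{energy} now yields $(e^2)'\leq-\ga e^2$ on $[\tau,T)$, and therefore $e(t)\leq C_0\ee e^{-\ga t/2}$. We have strictly improved both inequalities in (\ref{boot}), so $T=\infty$.

By (\ref{decay}) and (\ref{metric}), the metrics $g(t)$ converge smoothly to a metric, and $F_t$ converges smoothly and exponentially fast to an immersion. The limit is Lagrangian and minimal. The total displacement is at most $C\tau+C\ee/\ga\leq C$.

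Finally, let $\ka<0$. Since $\|A\|_\infty\|H\|_\infty$ has bounded integral over $[0,\infty)$, Lemma \ref{energy} gives $e(t)\leq C\ee e^{\ka t}$. By Lemma \ref{linear}, all derivatives of $H$ decay at this rate. This proves both theorems.\qed

\section{Proof of Theorem \ref{rough}}

Choose $\eta<1$ small enough for Lemmas \ref{smoothing} and \ref{angle}, and rescale so that $r=\eta^{-1}$. Then
$$\|\al(0)\|_{(1)}^2\leq\eta^{-2}\|\al(0)\|_{(r)}^2\leq Cc\,\ka^2 .$$
By the two lemmas there is a time $t_1\in[\frac12,1]$ at which $|A|\leq2$ and $e(t_1)^2\leq Cc\,\ka^2$. Up to that time points have moved at most $2\sqrt n$. If $c$ is small, Theorem \ref{main} applies to $F_{t_1}$ with $\La=2$, and it gives all the assertions.\qed

\begin{proof}[Proof of Corollary \ref{C1}]
Let $F^k\to F_*$ in $C^1$ be Lagrangian immersions, with mean curvature forms $\al_k$. It suffices to prove the conclusion for large $k$. There is $r_0>0$ such that $F^k$ is $\eta$-flat on the scale $r_0$ for all large $k$.

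The tangent planes of a Lagrangian immersion $F$ determine a unit section $S_F$ of $F^*K_M^{2}$, whose connection form is $2i\al$ up to a sign convention (see \cite{HL} or \cite[Section 2]{LT1}). In particular $S_{F_*}$ is parallel. Transport it along the short geodesics from $F_*(x)$ to $F^k(x)$. The curvature of $K_M$ is a constant multiple of $\bar\omega$, so the connection form of the transported section tends to zero uniformly. This section differs from $S_{F^k}$ by a phase which also tends to zero uniformly. Hence $\al_k=d\varphi_k+\sigma_k$ with $\varphi_k,\sigma_k\to0$ uniformly, and so $\|\al_k\|_{(r)}\to0$ for each fixed $r$.

Theorem \ref{rough} therefore applies on each scale $r\leq r_0$ once $k$ is large. The limits $F^k_\infty$ are minimal, satisfy $|A|\leq C/r_0$, and converge uniformly to $F_*$. Lift them to the normal bundle of $F_*$. As at the end of the proof of Lemma \ref{smoothing}, their tangent planes approach those of the zero section. The projection $L\to L$ is then a covering map homotopic to the identity, hence a diffeomorphism. So $F^k_\infty$ is a normal graph over $F_*$, and by elliptic regularity it tends to zero smoothly. The Jacobi operator of $F_*$ is $dd^*+d^*d-\ka$ on $1$-forms \cite{Oh}, which is invertible. By the inverse function theorem the graph is zero for large $k$.
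\end{proof}

\section{Proof of Theorem \ref{sup}}

Assume that $\La=1$, and put $\ee=\|H(0)\|_\infty\leq c\ka^2$ and
$$h(t)=\sum_{k=0}^2\|\Na^kH(t)\|_\infty .$$
By Lemmas \ref{standard} and \ref{linear}, we have $|A|\leq2$ and $|H|\leq2\ee$ on $[0,2\tau]$, and $h\leq C\ee$ on $[\tau,2\tau]$. Let $[0,T)$ be the largest interval on which the flow exists with $|A|\leq4$ and with $\int_\tau^th\leq1$ for $t\geq\tau$. Then $T>2\tau$ if $c$ is small.

On $[\tau,T)$, the time derivatives of the metric and of its Christoffel symbols are bounded by $Ch$. So $g(t)$ is uniformly equivalent to $g(\tau)$, and their connections differ by a bounded tensor. Let $\phi$ be given by (\ref{potential}) with $t_0=\tau$. Then
$$(\p_t-\Delta)\phi=\dv_{g(t)}\beta(\tau),\qquad|\dv_{g(t)}\beta(\tau)|\leq C\ee,\qquad\phi(\tau)=0 .$$
The maximum principle gives $|\phi|\leq C\ee t$, and Lemma \ref{linear}(3) gives $|\Na\phi|\leq C\ee t$ for $t\geq2\tau$. By (\ref{potential}), $\|H(t)\|_\infty\leq C\ee(1+t)e^{\ka t}$ on $[0,T)$. Lemma \ref{linear}(1) then gives
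$$\|\Na^kH(t)\|_\infty\leq C_k\ee(1+t)e^{\ka t},\qquad t\in[\tau,T).$$
Since $|\ka|\leq C$, we obtain $\int_\tau^Th\leq C\ee/\ka^2\leq Cc$. For small $c$ this is less than $\frac12$, and (\ref{A}) gives $|A|\leq3$. Hence $T=\infty$, and the flow converges as in Section 4.\qed

\section{Examples}

In this section $n\geq2$, and we prove Theorem \ref{sharp}.

\subsection{A calibrated union of tori}

Let $\cP$ be the regular hyperbolic $4n$-gon with center $o$ and interior angles $\pi/(2n)$. Glue each side to the opposite side by the translation along the line through their midpoints. The result is a closed hyperbolic surface $\Sigma$ of genus $n$. Our ambient manifold is
$$M=\Sigma^n,\qquad\ka=-1.$$
Rotation by $\pi$ about $o$ induces a holomorphic isometry of $\Sigma$. Letting it act on each factor separately, we obtain a group $G\cong\ZZ_2^n$ of holomorphic isometries of $M$ fixing $p=(o,\dots,o)$.

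Choose polar coordinates $(r,\psi)$ at $o$ in which the midpoints of the sides lie in the directions $a_j=\pi j/(2n)$, $j\in\ZZ/4n\ZZ$. The line through $o$ in the direction $a_j$ closes up to an oriented simple closed geodesic $\ga_j$, and $\ga_{j+2n}$ is $\ga_j$ reversed. The common length $\ell$ of these geodesics satisfies $\cosh\frac\ell2=\cot\frac\pi{4n}$, so $\ell>2$. The geodesics $\ga_0,\dots,\ga_{2n-1}$ meet only at $o$, and the complement of their union $\Gamma$ is an open disc. Hence they form a basis of $H_1(\Sigma;\RR)$.

Let $(s,y)$ be positively oriented Fermi coordinates along $\ga_j$ centered at $o$. The metric is $\cosh^2y\,ds^2+dy^2$, and the rotation acts by $(s,y)\mapsto(-s,-y)$. The polygon is the union of the double triangles
$$\cP_j=\Big\{|s|\leq\frac\ell2,\quad|\tanh y|\leq\tan\frac\pi{4n}\,|\sinh s|\Big\}.$$
On $\cP_j$ define
\begin{equation}\label{Z}
Z=e^{ia_j}\big(s+i\,b(s)\tanh y\big),\quad b(s)=\frac s{\sinh s},\qquad\qquad q=\Big(1-\frac12\tanh^2y\Big)^{1/2}.
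\end{equation}
The function $q$ is continuous on $\Sigma$, and $q=1$ exactly on $\Gamma$.

\begin{lem}\label{Zlem}
The map $Z:\cP\to\CC$ is Lipschitz, and $dZ$ descends to a $1$-form on $\Sigma$ which is locally the differential of a Lipschitz function. Its operator norm satisfies $\|dZ\|\leq q$.
\end{lem}

\begin{proof}
We have $\tan(\psi-a_j)=\tanh y/\sinh s$, so $Z=e^{ia_j}s\,(1+i\tan(\psi-a_j))$. Thus $Z$ preserves the polar angle, and by reflection symmetry the definitions on adjacent triangles agree. The gluing identifies $(-\frac\ell2,y)$ with $(\frac\ell2,y)$, and the values of $Z$ at these points differ by the constant $\ell e^{ia_j}$. This proves the first statement.

Since $|b'/b|=|\coth s-1/s|\leq|s|/3$ and $b^{-2}\geq1+s^2/3$, we have $b^2+2b'^2\leq1$. For a unit vector $v=v_1\p_s/\cosh y+v_2\p_y$, the Cauchy-Schwarz inequality gives
\begin{align*}
|dZ(v)|^2&=\frac{v_1^2}{\cosh^2y}+\Big(\frac{b'\tanh y}{\cosh y}\,v_1+\frac b{\cosh^2y}\,v_2\Big)^2\\
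&\leq\frac{v_1^2}{\cosh^2y}+\frac{\tanh^2y}{2\cosh^2y}\,v_1^2+\frac{v_2^2}{\cosh^4y}\leq\frac1{\cosh^2y}+\frac12\tanh^2y=q^2.\qedhere
\end{align*}
\end{proof}

Let $Z_i$ denote $Z$ on the $i$-th factor, and put
$$\Phi=\re(dZ_1\wedge\dots\wedge dZ_n),\qquad Q(z_1,\dots,z_n)=\prod_iq(z_i).$$
For a smooth immersion $f:L\to M$ of a closed oriented $n$-manifold, we define $f^*\Phi$ almost everywhere by differentiating the locally Lipschitz functions $Z_i\circ f$. Since $q$ is continuous, the local Lipschitz constant of $Z$ at $z$ is at most $q(z)$. So the map $\big(q(z_i)^{-1}d(Z_i\circ f)\big)_i:T_xL\to\CC^n$ has norm at most $1$, and Hadamard's inequality gives
\begin{equation}\label{comass}
|f^*\Phi|\leq Q\,d\mu .
\end{equation}
Moreover, $dZ$ is the sum of a smooth closed form and the differential of a Lipschitz function on $\Sigma$. Mollifying the pullbacks of this function on $L$, we see that $\int_Lf^*\Phi$ depends only on the homology class $f_*[L]$, and does so linearly.

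For $I=(j_1,\dots,j_n)$ let $T_I=\ga_{j_1}\times\dots\times\ga_{j_n}$. This is an oriented, flat, totally geodesic, $G$-invariant Lagrangian torus. Define
$$X=\begin{cases}T_{(0,\dots,0)}\cup T_{(2n+2,2,\dots,2)},&n\geq3,\\[2pt]
T_{(0,0)}\cup T_{(1,-1)}\cup T_{(2,-2)}\cup T_{(3,-3)},&n=2.\end{cases}$$
Any two tori of $X$ meet only at $p$. Each of them satisfies $\prod_ie^{ia_{j_i}}=1$, so $\Phi$ restricts to its volume form. By (\ref{comass}), if $f_*[L]=[X]$ then
\begin{equation}\label{defect}
\int_L(1-Q)\,d\mu\leq\vol(f)-\vol(X).
\end{equation}

\subsection{Nonexistence of minimal desingularizations}

\begin{prop}\label{gap}
There is $\ee_1>0$ such that no minimal immersion $f:L\to M$ of a closed connected oriented $n$-manifold has $G$-invariant image and satisfies $f_*[L]=[X]$ and $\vol(f)\leq\vol(X)+\ee_1$.
\end{prop}

\begin{proof}
Suppose that $f_k:L_k\to M$ are such immersions with $\vol(f_k)\to\vol(X)$. We pass to subsequences without comment. Let $\rho=\dist(\cdot,p)$.

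\medskip
\emph{Step 1: convergence to $X$.} The volume measures converge to a measure $\mu$ on $M$ of mass $\vol(X)$. By (\ref{defect}), $\mu$ is supported in $\Gamma^n$. By the compactness theorem for integral currents \cite{Si}, the cycles $(f_k)_\#[L_k]$ converge to a cycle $T$, homologous to $X$, whose mass measure is at most $\mu$. By the constancy theorem \cite{Si}, $T$ is a linear combination of the tori $T_I$ with $I\in\{0,\dots,2n-1\}^n$. Their homology classes are linearly independent by the K\"unneth formula, so $T=X$. Comparing masses, we find that $\mu$ is the volume measure of $X$ with multiplicity one.

By the monotonicity formula and Allard's regularity theorem \cite{Al,Si}, the images $f_k(L_k)$ converge to $X$ in the Hausdorff sense, and smoothly with multiplicity one away from $p$. Thus, over any compact subset of $X\setminus\{p\}$ and for large $k$, the immersion $f_k$ is a single graph
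$$y_i=u_k^i(s_1,\dots,s_n),\qquad i=1,\dots,n,$$
in the product Fermi coordinates of each torus. Here $u_k\to0$ smoothly, and the graph has the orientation of $X$.

By $G$-invariance, $u_k^i$ is odd in $s_i$. Hence $|u_k^i|\leq o(1)|s_i|$ on each compact subset of $\{0<|s|\leq1\}$. On this part of the graph over $T_I$, the $i$-th coordinate therefore lies in $\cP_{j_i}$, and $Z_i$ and $q$ are given by the smooth formulas (\ref{Z}).

On a hyperbolic surface, $\Hess(\sinh y)$ is $\sinh y$ times the metric. Since $f_k$ is minimal, $v_k^i=\sinh u_k^i$ satisfies
\begin{equation}\label{jacobi}
\Delta_kv_k^i=w_k^i\,v_k^i .
\end{equation}
Here $\Delta_k$ is the Laplacian of the graph, and $w_k^i$ is the squared Hilbert-Schmidt norm of the differential of its projection to the $i$-th factor. On compact subsets of $X\setminus\{p\}$, the coefficients of $\Delta_k$ converge smoothly to those of the flat Laplacian, and $w_k^i\to1$. Put
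$$D_k^2=\int_{X\cap\{\rho\geq1/4\}}|u_k|^2 .$$
If $D_k=0$, then $f_k$ maps open sets into two different tori of $X$. But minimal immersions into $M$ are real analytic and $L_k$ is connected, so a torus containing the image of an open set contains the whole image. Hence $D_k>0$.

\medskip
\emph{Step 2: an estimate near $p$.} We claim that there is a constant $C$, independent of $r$, such that for every $r\in(0,\frac14)$ and all $k\geq k(r)$,
\begin{equation}\label{L2}
\int_{X\cap\{\rho\geq r\}}|u_k|^2\leq CD_k^2 .
\end{equation}
As in the proof of the monotonicity formula, we use a radial variation. Let $\chi=\chi(\rho)\geq0$ be a cutoff function equal to $1$ for $\rho\leq\frac12$ and to $0$ for $\rho\geq1$. On $\{\rho\leq1\}$ we have $\Hess(\rho^2/2)\geq\bar g$, because $M$ has nonpositive curvature. The first variation formula for the vector field $\chi\rho\bar\Na\rho$ gives
$$0\geq\int_{L_k}\big(n\chi+\chi'\rho|\Na\rho|^2\big)\,d\mu .$$
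On the same ball the $Z_i$ are single valued, and $n\Phi=d\Xi$ with
$$\Xi=\re\sum_i(-1)^{i-1}Z_i\,dZ_1\wedge\dots\wedge\widehat{dZ_i}\wedge\dots\wedge dZ_n .$$
Stokes' theorem, justified by mollifying $Z_i\circ f_k$, gives
$$0=\int_{L_k}n\chi\,\Phi+\chi'\,d\rho\wedge\Xi .$$
Subtracting and using (\ref{comass}), we obtain
\begin{equation}\label{poho}
n\int_{L_k}\chi\,(1-Q)\,d\mu\leq\Big|\int_{L_k}\chi'\,\big(\rho|\Na\rho|^2d\mu-d\rho\wedge\Xi\big)\Big| .
\end{equation}

The integrand on the right is supported in the graphical region. By Step 1 it has the form $E(s,u_k,Du_k)\,ds$ on each torus, where $E$ is a fixed smooth function. On $X$ itself we have $|\Na\rho|=1$ and $d\rho\wedge\Xi=\rho\,ds$, so $E(s,0,0)=0$. The reflection $(y_1,\dots,y_n)\mapsto(-y_1,\dots,-y_n)$ preserves the metric and $\rho$. It conjugates each $e^{-ia_{j_i}}Z_i$, so it also preserves $\Xi$. Hence $E$ is even in $(u,Du)$, and $|E|\leq C(|u|^2+|Du|^2)$. By interior estimates for (\ref{jacobi}), the right side of (\ref{poho}) is at most
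$$C\int_{X\cap\{\rho\geq1/3\}}\big(|u_k|^2+|Du_k|^2\big)\leq CD_k^2 .$$
On the left side the integrand is nonnegative everywhere. On the graph over $X\cap\{r\leq\rho\leq\frac14\}$ we have, for $k\geq k(r)$, that $\chi=1$ and $1-Q\geq c|u_k|^2$. This proves (\ref{L2}).

\medskip
\emph{Step 3: the limit vanishes.} By (\ref{jacobi}) and (\ref{L2}), the functions $v_k/D_k$ converge smoothly on compact subsets of $X\setminus\{p\}$. The limit $v$ satisfies
$$\Delta v^i=v^i\ \text{ on }X\setminus\{p\},\qquad v\in L^2(X),\qquad\int_{X\cap\{\rho\geq1/4\}}|v|^2=1,$$
and $v^i$ is odd in $s_i$. On each torus $\RR^n/\ell\ZZ^n$ of $X$, the distribution $(1-\Delta)v^i$ is supported at $p$. So the Fourier coefficients of $v^i$ are
$$\frac{P(\xi)}{1+|\xi|^2},\qquad\xi\in\frac{2\pi}\ell\ZZ^n,$$
for some polynomial $P$, which is odd in $\xi_i$. If $P\neq0$, then $\deg P\geq1$, and the coefficients are bounded below by a multiple of $|\xi|^{-1}$ for large $\xi$ in an open cone. As $n\geq2$, they are then not square summable. Hence $v=0$, a contradiction.
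\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

We first choose coordinates near $p$. On each factor put $w=2\sinh(r/2)e^{i\psi}$. In the resulting coordinates $w\in\CC^n$, the K\"ahler form is the standard one, the metric is $\bar g=g_0+O(|w|^2)$ with $g_0$ Euclidean, and $G$ acts by changing the signs of the coordinates. The tori of $X$ become the planes $e^{ia_{j_1}}\RR\times\dots\times e^{ia_{j_n}}\RR$, oriented by $\re\Omega$, where $\Omega=dw_1\wedge\dots\wedge dw_n$.

Next we choose a connected, embedded, $G$-invariant special Lagrangian $N\subset\CC^n$, oriented by $\re\Omega$, with one end asymptotic to each of these planes.

\medskip
\emph{The case $n\geq3$.} We take the neck of \cite{HL,La},
$$N=\big\{\zeta x:\ x\in S^{n-1}\subset\RR^n,\ \ \im\zeta^n=1,\ \ 0<\arg\zeta<\pi/n\big\},$$
which is asymptotic to $\RR^n$ and $e^{i\pi/n}\RR^n$. We put $m=n$.

\medskip
\emph{The case $n=2$.} Write $w_j=x_j+iy_j$, and put $\xi_1=x_1+ix_2$ and $\xi_2=y_1-iy_2$. Then $d\xi_1\wedge d\xi_2=\bar\omega-i\im\Omega$, so holomorphic curves in $(\xi_1,\xi_2)$ are special Lagrangian. The plane $e^{ia}\RR\times e^{-ia}\RR$ is the line $\xi_2\cos a=\xi_1\sin a$. We take the smooth connected quartic
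$$N=\big\{\xi_1\xi_2(\xi_1^2-\xi_2^2)=1\big\},$$
whose asymptotic lines correspond to $a=0,\frac\pi4,\frac\pi2,\frac{3\pi}4$. The generators of $G$ act by $\xi\mapsto\pm\bar\xi$, so they preserve $N$. Each end is the graph, over its line, of a holomorphic function which vanishes to third order at infinity. The corresponding closed $1$-form is exact, because its period over large circles tends to zero. We put $m=4$.

\medskip
In both cases $2m>n+2$. In unitary coordinates adapted to its asymptotic plane, each end of $N$ has the form
$$\{x+i\,D\varphi(x):|x|\geq R_0\},\qquad|D^k\varphi|\leq C_k|x|^{2-m-k},$$
where $\varphi$ is even in each variable. For small $\dd>0$, take $\dd N$ and replace each of its ends by the graph of
$$u=D\big(\chi(2|x|)\,\dd^2\varphi(x/\dd)\big),\qquad|x|\geq R_0\dd,$$
with $\chi$ as above. This graph agrees with $\dd N$ for $|x|\leq\frac14$ and with $X$ for $|x|\geq\frac12$, and we continue it by $X$ outside the chart. We obtain a closed, connected, oriented, embedded, $G$-invariant Lagrangian $L_\dd\subset M$. It is homologous to $X$, and $\vol(L_\dd)\to\vol(X)$ as $\dd\to0$. Since
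$$|D^ku|\leq C_k\dd^m|x|^{1-m-k},$$
we have $|A|\leq C/\dd$ on $L_\dd$.

We now estimate the mean curvature. The central part of the neck, where $|w|\leq C\dd$, is minimal for $g_0$. So there $|H|\leq C(|w|^2\dd^{-1}+|w|)\leq C\dd$, and this part has volume at most $C\dd^n$.

On the graphical part, with $w=x+iu(x)$, we can write
$$H=\mathsf a(w,Du)\,D^2u+\mathsf b(w,Du),$$
where $\mathsf b$ is linear in the Christoffel symbols of $\bar g$. Since $\bar g=g_0+O(|w|^2)$, we have
$$|\mathsf a(w,Du)-\mathsf a(0,Du)|\leq C|w|^2,\qquad|\p_w\mathsf b|\leq C,\qquad|\p_{Du}\mathsf b|\leq C|w| .$$
The plane is minimal for $\bar g$, so $\mathsf b(x,0)=0$. For $|x|\leq\frac14$ the graph is minimal for $g_0$, so $\mathsf a(0,Du)D^2u=0$ there. Therefore
$$|H|\leq C\big(|x|^2|D^2u|+|x||Du|+|u|\big)\leq C\dd^m|x|^{1-m}.$$
For $\frac14\leq|x|\leq\frac12$ the same bound is immediate, and outside this region $H=0$. It follows that $|H|\leq C\dd$ everywhere and, since $2m>n+2$,
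$$\int_{L_\dd}|H|^2\leq C\dd^{n+2}+C\dd^{2m}\int_\dd^1r^{\,n+1-2m}\,dr\leq C\dd^{n+2}.$$
Taking $\dd=C/\La$, we obtain all the bounds in Theorem \ref{sharp}.

\medskip
Finally, let $\dd$ be so small that $\vol(L_\dd)\leq\vol(X)+\ee_1$, and suppose that $|A|$ is bounded along the flow of $L_\dd$. Then the flow exists for all time, and by Lemma \ref{standard} all derivatives of $A$ are bounded for $t\geq1$. By (\ref{metric}) there are times $t_k\to\infty$ with $\int|H|^2\to0$. The manifolds $(L_\dd,g(t_k))$ are connected, have bounded volume, and have injectivity radius bounded below by Lemma \ref{inj}. By Cheeger-Gromov compactness and the Arzel\`a-Ascoli theorem, a subsequence of the $F_{t_k}$ converges smoothly, after reparametrization, to a minimal immersion $f$ of $L_\dd$.

The flow is $G$-equivariant by uniqueness, so $f$ has $G$-invariant image. It represents the class $[X]$, and $\vol(f)\leq\vol(L_\dd)$. This contradicts Proposition \ref{gap}, and Theorem \ref{sharp} is proved.\qed

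\end{document}
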